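\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\title[Roots of congruences with prime moduli]{Weyl sums for roots of polynomial congruences with prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)\in\Z[x]$ be irreducible of degree $d\geq 2$. The fractions $r/p$, where $p$ is prime and $f(r)\equiv 0\pmod p$, are conjectured to be equidistributed mod $1$. Duke, Friedlander and Iwaniec, and T\'oth, proved this for $d=2$. We prove an averaged form of the conjecture in every degree: the Weyl sums over $p\leq X$ cancel for almost all frequencies $h\leq H$ as soon as $H\geq \exp((\log X)^{1/2+\epsilon})$, with a power saving when $H$ is a power of $X$. This follows from a non-concentration estimate for the roots, which also holds for prime power moduli and for primes in short intervals.
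\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)\in\Z[x]$ be irreducible of degree $d\geq 2$. Hooley \cite{Ho1} proved that the fractions $r/m$ with $f(r)\equiv 0\pmod m$ are equidistributed mod $1$ as $m$ runs through the positive integers. The same is expected when $m$ runs through the primes (see \cite[Appendix A]{KS}); that is, one conjectures that
\begin{equation}\label{eq:conj}
W(h;X):=\sum_{p\leq X}\ \sum_{\substack{r \bmod p\\ f(r)\equiv 0 \bmod p}} e\bigg(\frac{hr}{p}\bigg)=o(\pi(X))
\end{equation}
for each integer $h\neq 0$. For $d=2$ this is a theorem of Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{To}.

The methods available in general degree all make use of a factorization of the modulus. This is true of Hooley's argument, of its extension by Kowalski and Soundararajan \cite{KS}, and of the recent work of Hu \cite{Hu} and Lee \cite{Lee} on large prime factors of $f(n)$. For prime moduli we know of no earlier estimate, valid in every degree, that prevents a positive proportion of the fractions $r/p$ with $X<p\leq 2X$ from lying in a single interval of length $1/X$.

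\subsection{New results for prime moduli}
We rule out such concentration, in much longer intervals. Our savings are expressed in terms of
\[
\E_\eta(H,X):=\exp\bigg(-\eta\,\frac{(\log H)^2}{\log X}\bigg),
\]
for $H$ in the range
\begin{equation}\label{eq:range}
\exp\big((\log X)^{1/2+\epsilon}\big)\leq H\leq X .
\end{equation}
In this range $\E_\eta(H,X)$ is smaller than any fixed power of $1/\log X$ once $X$ is large, and $\E_\eta(X^\delta,X)=X^{-\eta\delta^2}$.

\begin{theorem}\label{thm:main}
Fix an irreducible $f(x)\in\Z[x]$ of degree $d\geq 2$, an integer $k\geq 1$ and $0<\epsilon\leq \frac12$. Let $\eta=\epsilon/(10^5d^5k^4)$. If $H$ satisfies \eqref{eq:range} and $X^{1-1/(2d)}\leq Y\leq X$, then for every $\xi\in\R$ the number of pairs $(p,\ r \bmod p^k)$, with $p$ prime, for which
\[
X<p\leq X+Y,\qquad f(r)\equiv 0 \pmod{p^k}\qquad\text{and}\qquad \bigg\|\frac r{p^k}-\xi\bigg\|\leq \frac1H
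\]
is $\ll Y\,\E_\eta(H,X)$. The implicit constant depends only on $f$, $k$ and $\epsilon$.
\end{theorem}

The theorem is false for $d=1$, as $f(x)=x$ shows. When $k=1$, $Y=X$ and $\xi=0$ there is an easy bound $O(X/H)$, because $f(r)$ has $O(1)$ prime factors exceeding $X$ when $|r|\leq 2X$. That argument gives nothing at a typical point $\xi$, and it is the uniformity in $\xi$ that leads to cancellation in Weyl sums.

Let $\mathcal R_k(X)$ denote the set of pairs $(p,\ r \bmod p^k)$ with $p\leq X$ prime and $f(r)\equiv 0\pmod{p^k}$.

\begin{corollary}\label{cor:weyl}
Fix $f$, $k$ and $\epsilon$ as in Theorem \ref{thm:main}. There exists $\eta=\eta(d,k,\epsilon)>0$ such that if the integer $H$ satisfies \eqref{eq:range}, then
\[
\frac1H\sum_{h_0<h\leq h_0+H}\bigg|\sum_{(p,r)\in\mathcal R_k(X)}a_{p,r}\,e\bigg(\frac{hr}{p^k}\bigg)\bigg|^2\ll X^2\,\E_\eta(H,X),
\]
uniformly for $h_0\in\Z$ and complex numbers $a_{p,r}$ with $|a_{p,r}|\leq 1$.
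\end{corollary}

In particular, for each $0<\delta\leq 1$ there is an $\eta>0$ such that
\[
|W(h;X)|\leq X^{1-\eta}\quad\text{for all but } O(X^{\delta-\eta}) \text{ of the integers } 1\leq h\leq X^\delta .
\]
For comparison, the large sieve inequality gives cancellation in $W(h;X)$ on average over $h\leq H$ only once $H$ is larger than $X$.

\begin{corollary}\label{cor:disc}
Fix $f$ and $\epsilon$ as in Theorem \ref{thm:main}. For $g(x)\in\Z[x]$, let $D(g;X)$ be the discrepancy mod $1$ of the points $g(r)/p$ with $(p,r)\in\mathcal R_1(X)$. There exists $\eta=\eta(d,\epsilon)>0$ such that if the integer $H$ satisfies \eqref{eq:range}, then, uniformly in $g$,
\[
\frac1H\sum_{h=1}^{H}D\big(g(x)+hx;X\big)\ll \E_\eta(H,X).
\]
\end{corollary}

Suppose that $f(\theta)=0$ and that $g(\theta)$ generates $\Q(\theta)$. Apart from the primes dividing the leading coefficient of $f$ or the relevant discriminants, the residues $g(r)$ are exactly the roots mod $p$ of the minimal polynomial of $g(\theta)$. So Corollary \ref{cor:disc} gives the conjectured equidistribution, over the primes up to $X$, for the minimal polynomials of almost all of the numbers $h_1\theta+\dots+h_{d-1}\theta^{d-1}$ with $1\leq h_i\leq H$.

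These results fall short of the full conjecture. We do not prove \eqref{eq:conj} for any individual $h$, and Theorem \ref{thm:main} says nothing about intervals of fixed length.

\subsection{$p$-adic digits and the $n$th prime}
The case of prime power moduli gives information on the digits of algebraic numbers.

\begin{corollary}\label{cor:digits}
Fix $f$ and $k$ as in Theorem \ref{thm:main}, and $0<\delta<1$. There exists $\eta>0$ such that, for all but $O(X^{1-\eta})$ primes $p\leq X$, every root $\sum_{i\geq 0}a_ip^i$ of $f$ in $\Z_p$, written with $0\leq a_i<p$, satisfies $a_0,\dots,a_{k-1}>p^{1-\delta}$.
\end{corollary}

Let $p_n$ be the $n$th prime. Seki \cite{Se} recently proved that for each non-zero $F(x)\in\Z[x]$ there are infinitely many $n$ with $p_n\nmid F(n)$. From the short interval case of Theorem \ref{thm:main} we obtain this for almost all $n$.

\begin{corollary}\label{cor:nth}
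For each non-zero $F(x)\in\Z[x]$ there exists $\eta>0$ such that
\[
\#\{n\leq N:\ p_n\mid F(n)\}\ll N^{1-\eta}.
\]
\end{corollary}

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The letters $p$ and $\ell$ denote primes, and $v_\ell$ is the valuation on $\overline{\Q}_\ell$ with $v_\ell(\ell)=1$. We always assume that $X$ is sufficiently large.

We write $M(g)$ for the Mahler measure of a non-zero $g(x)\in\Z[x]$. It is multiplicative, it is at least $1$, and it is at most the sum of the absolute values of the coefficients of $g$. From the expression for the resultant as a product over the roots one has
\begin{equation}\label{eq:res}
|\mathrm{Res}(g,h)|\leq 2^{\deg g\,\deg h}M(g)^{\deg h}M(h)^{\deg g}.
\end{equation}

The proof has two parts. In Section \ref{sec:lines} we arrange the pairs $(p,r)$ along lines in a number field, so that on each line $r/p^k$ is approximated by the values of a rational function modulo a fixed integer $q$. This idea goes back to Hooley \cite{Ho2} and Heath-Brown \cite{HB} for cubics (see \cite{DM} for quartics), and for $k=1$ it appears in every degree in \cite[Lemma 3.1]{Lee}. The line may be as short as a small power of $q$, and we have no control on the prime factors of $q$. So in Section \ref{sec:box} we prove a non-concentration estimate for rational functions that is valid for every modulus.

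For this we use a determinant to replace the congruence by an equation. This step is in the spirit of Bombieri and Pila \cite{BP}, and of the lattice constructions of Coppersmith \cite{Co} and of Boneh and Durfee \cite{BD}. Passing to an equation and then counting divisors is also the strategy of Cilleruelo and Garaev \cite{CG} for modular hyperbolas, and a threshold like that in \eqref{eq:range} occurs in Konyagin's work \cite{Ko} on binomial coefficients. The usual bound for the divisor function is too weak in our range, and we begin by proving a substitute.

\section{Polynomial values composed of few primes}

The following bound does not depend on the size of the coefficients of the polynomial, nor on the size of the primes.

\begin{prop}\label{prop:few}
Let $g(x)\in\Z[x]$ have degree $s\geq 1$, let $S$ be a set of at most $z$ primes where $z\geq 1$, and let $0<\sigma\leq\frac12$. For any integer $L\geq 1$, the number of integers $0\leq t<L$ for which $g(t)$ is non-zero and has all of its prime factors in $S$ is
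\[
\ll s\,L^{1-\sigma/4}\exp(2z^\sigma/\sigma),
\]
where the implicit constant is absolute.
\end{prop}

\begin{proof}
Dividing by the content, we may assume that $g$ is primitive. We discard the $O(sL^{1/2})$ integers $t$ that lie within $L^{1/2}$ of a complex root of $g$. The remaining $t$ satisfy $|g(t)|>L^{s/2}$.

For $\ell\in S$ let $\rho_{\ell,1},\dots,\rho_{\ell,s}$ be the roots of $g$ in $\overline{\Q}_\ell$. Since $g$ is primitive, Gauss's lemma gives
\[
v_\ell(g(t))=\sum_{i=1}^s\max\{0,\ v_\ell(t-\rho_{\ell,i})\}\qquad (t\in\Z).
\]
Choose an integer $a_{\ell,i}\in[0,L)$ that maximizes $v_\ell(a_{\ell,i}-\rho_{\ell,i})$. By the ultrametric inequality, $v_\ell(t-a_{\ell,i})\geq \max\{0,v_\ell(t-\rho_{\ell,i})\}$ for every integer $t\in[0,L)$. We discard the integers $a_{\ell,i}$, of which there are at most $sz$, and for the other $t$ we define
\[
m_i(t):=\prod_{\ell\in S}\ell^{\,v_\ell(t-a_{\ell,i})}.
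\]
If all of the prime factors of $g(t)$ lie in $S$, then $m_1(t)\cdots m_s(t)\geq|g(t)|>L^{s/2}$. Hence $m_i(t)>L^{1/2}$ for some $i$.

Fix $i$. For a given integer $m$ composed of primes from $S$, the condition $m\mid m_i(t)$ places $t$ in a single residue class mod $m$. An integer exceeding $L^{1/2}$ has either a prime factor exceeding $L^{1/4}$ or a divisor in $(L^{1/4},L^{1/2}]$. The first possibility for $m_i(t)$ accounts for at most $z(L^{3/4}+1)$ values of $t$. By Rankin's trick, the second accounts for at most
\[
\sum_{\substack{L^{1/4}<m\leq L^{1/2}\\ \ell\mid m\Rightarrow \ell\in S}}\frac{2L}{m}\leq 2L^{1-\sigma/4}\prod_{\ell\in S}\big(1-\ell^{\sigma-1}\big)^{-1}\leq 2L^{1-\sigma/4}\exp\bigg(2\sum_{n\leq z}n^{\sigma-1}\bigg).
\]
The last sum is at most $z^\sigma/\sigma$. Since $z\leq\exp(z^\sigma/\sigma)$, the result follows on summing over $i$ and restoring the discarded values.
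\end{proof}

\section{Rational functions mod $q$ in thin boxes}\label{sec:box}

In this section the implicit constants depend only on $u$ and $\epsilon$.

\begin{prop}\label{prop:box}
Fix an integer $u\geq 1$ and $0<\epsilon<\frac12$, and let $\kappa=\epsilon/(10^4u^2)$. Let $q\geq 3$ be an integer and suppose that
\begin{enumerate}
\item[(a)] $U(x)\in\Z[x]$ is monic of degree $u$;
\item[(b)] $G(x)\in\Z[x]$ has degree $<u$, and no prime factor of $q$ divides all of its coefficients;
\item[(c)] $c$ is an integer with $0<|c|\leq q^{1/3}$;
\item[(d)] $\exp((\log q)^{1/2+\epsilon})\leq H\leq q$.
\end{enumerate}
Given $\xi\in\R$, let $\mathcal T$ be the set of integers $t$ for which there exists an integer $y_t$ with
\begin{equation}\label{eq:T}
U(t)y_t\equiv c\pmod q\qquad\text{and}\qquad\bigg\|\frac{G(t)y_t}{q}-\xi\bigg\|\leq\frac1H .
\end{equation}
Then any interval of length $N\geq H$ contains $\ll N\,\E_\kappa(H,q)$ elements of $\mathcal T$.
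\end{prop}

One should think of $G(t)y_t$ as $cG(t)/U(t)$ mod $q$. We use the formulation \eqref{eq:T} because in our application $U(t)$ may have a small factor in common with $q$.

\subsection{Choosing the parameters}
The proposition is trivial for bounded $q$, so we assume that $q$ is large. Define
\[
\lambda:=\frac{\log q}{\log H},\qquad j:=\lceil 4u\lambda\rceil,\qquad L:=\big\lfloor q^{1/(20j^2)}\big\rfloor .
\]
By (d) we have $1\leq\lambda\leq(\log q)^{1/2-\epsilon}$, and so $4u\leq j\leq 5u\lambda\ll(\log q)^{1/2-\epsilon}$. Therefore
\begin{equation}\label{eq:par1}
H^j\geq q^{4u},\qquad L^{j^2}\leq q^{1/20},\qquad (2j)!\leq q^{1/2},
\end{equation}
and
\begin{equation}\label{eq:par2}
\frac{(\log q)^{2\epsilon}}{1000u^2}\leq\frac{(\log H)^2}{1000u^2\log q}\leq\frac{\log q}{40j^2}\leq\log L\leq\log H .
\end{equation}
We will show that any $L$ consecutive integers contain $\ll L^{1-\epsilon/10}$ elements of $\mathcal T$. The proposition then follows from \eqref{eq:par2}, on covering the given interval by $O(N/L)$ such blocks.

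Hypotheses (a) and (b) are unaffected by an integer translation of $x$, so it is enough to bound the size of
\[
\mathcal A:=\mathcal T\cap[0,L).
\]
We may also assume that $0\leq\xi<1$. For each $t\in\mathcal A$ we select an integer $w_t$ with
\[
w_t\equiv G(t)y_t\pmod q\qquad\text{and}\qquad|w_t-q\xi|\leq q/H,
\]
so that $|w_t|\leq 2q$.

\subsection{From the congruence to an equation}
We first show that the points $(t,w_t)$ all lie on one curve.

\begin{lemma}\label{lem:det}
If $\#\mathcal A\geq 2j$, then there exist $g(x),h(x)\in\Z[x]$ of degree $<j$, with $g\neq 0$ and with coefficients at most $q^{2j}$ in absolute value, such that
\[
g(t)w_t=h(t)\quad\text{for all } t\in\mathcal A .
\]
\end{lemma}

\begin{proof}
Consider the integer matrix with a row
\[
(1,\ t,\ \dots,\ t^{j-1},\ w_t,\ tw_t,\ \dots,\ t^{j-1}w_t)
\]
for each $t\in\mathcal A$, and let $D$ be the determinant formed from any $2j$ of its rows. We claim that $D=0$.

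Subtracting $q\xi$ times the column $(t^i)$ from the column $(t^iw_t)$, for each $i$, and using \eqref{eq:par1}, we find that
\begin{equation}\label{eq:Dsmall}
|D|\leq(2j)!\,L^{j(j-1)}(q/H)^j\leq q^{\,j-4u+1}<q^{\,j-u}.
\end{equation}

On the other hand, since $U$ is monic, for $0\leq i<j$ we may write
\[
x^iG(x)=U(x)A_i(x)+B_i(x)
\]
with $A_i,B_i\in\Z[x]$, where $\deg A_i<j$ and $\deg B_i<u$. By \eqref{eq:T},
\[
t^iw_t\equiv cA_i(t)+B_i(t)y_t\pmod q .
\]
The vector $(cA_i(t))$ is an integer combination of the first $j$ columns. After subtracting it, the column $(t^iw_t)$ takes the form $\mathbf b_i+q\mathbf z_i$, where $\mathbf z_i$ is an integer vector and $\mathbf b_i$ is an integer combination of the $u$ vectors $(y_t),(ty_t),\dots,(t^{u-1}y_t)$. Now expand $D$ by linearity in each of the last $j$ columns. A term involving more than $u$ of the $\mathbf b_i$ vanishes, as these columns are linearly dependent. Every other term is divisible by $q^{\,j-u}$. Hence $q^{\,j-u}$ divides $D$, and so $D=0$ by \eqref{eq:Dsmall}.

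The matrix therefore has rank $<2j$. By Cramer's rule its kernel contains a non-zero vector each of whose entries is zero or, up to sign, a minor of the matrix. These minors are at most $(2j)!\,L^{j(j-1)}(2q)^j\leq q^{2j}$ in absolute value. This vector supplies the coefficients of $-h$ and $g$. If $g$ were zero then $h$ would vanish on $\mathcal A$ and so would be zero too, which is impossible.
\end{proof}

Next we show that the curve cannot be the graph of a polynomial.

\begin{lemma}\label{lem:poly}
If $W(x)\in\Q[x]$ has degree $<j$, then $w_t=W(t)$ for fewer than $2j$ elements $t$ of $\mathcal A$.
\end{lemma}

\begin{proof}
Suppose that $t_1<\dots<t_{2j}$ are such elements, and let $\Delta=\prod_{a<b}(t_b-t_a)$, so that $1\leq\Delta\leq L^{2j^2}\leq q^{1/10}$. By Lagrange interpolation, if a polynomial of degree $<2j$ takes values in $m\Z$ at each $t_a$, then $\Delta$ times that polynomial lies in $m\Z[x]$. Applied to $W$, this gives $\Delta W\in\Z[x]$.

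The polynomial $UW-cG$ has degree $<j+u\leq 2j$, and its values at the $t_a$ are multiples of $q$ by \eqref{eq:T}. Hence
\[
U(x)\cdot\Delta W(x)\equiv c\Delta\, G(x)\pmod q
\]
coefficient by coefficient. Since $U$ is monic and $\deg G<\deg U$, this forces $c\Delta\,G(x)\equiv 0\pmod q$. By (b) we deduce that $q$ divides $c\Delta$. This is impossible, as $0<|c|\Delta\leq q^{1/3+1/10}$.
\end{proof}

\subsection{Counting the solutions of the equation}

\begin{proof}[Proof of Proposition \ref{prop:box}]
We may assume that $\#\mathcal A\geq 3j$, since $j\ll L^{1/2}$ by \eqref{eq:par2}. Take $g$ and $h$ from Lemma \ref{lem:det}, and let $g_0\in\Z[x]$ be a primitive polynomial that is a greatest common divisor of $g$ and $h$ in $\Q[x]$. Write $g=g_0g_1$ and $h=g_0h_1$, with $g_1,h_1\in\Z[x]$. Let $\mathcal A'$ be the set of $t\in\mathcal A$ with $g_0(t)\neq 0$. Then $\#\mathcal A'\geq\#\mathcal A-j\geq 2j$, and
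\[
g_1(t)w_t=h_1(t)\quad\text{for all } t\in\mathcal A'.
\]
By Lemma \ref{lem:poly}, $g_1$ is not constant. As $g_1$ and $h_1$ are coprime in $\Q[x]$, we have $h_1\neq 0$, and $R:=\mathrm{Res}(g_1,h_1)$ is a non-zero integer in the ideal of $\Z[x]$ generated by $g_1$ and $h_1$. Therefore $g_1(t)$ divides $R$ for every $t\in\mathcal A'$.

Now $M(g_1)\leq M(g)\leq jq^{2j}$, and similarly for $h_1$. So \eqref{eq:res} gives
\[
\log|R|\ll j^2\log q\ll(\log q)^{2-2\epsilon},
\]
and $R$ has at most $(\log q)^2$ prime factors. We apply Proposition \ref{prop:few} to $g_1$, with $S$ the set of these primes, $z=(\log q)^2$ and $\sigma=\epsilon/2$. This gives
\[
\#\mathcal A\leq j+\#\mathcal A'\ll j\,L^{1-\epsilon/8}\exp\big(4(\log q)^\epsilon/\epsilon\big)\ll L^{1-\epsilon/10},
\]
since $\log L\gg(\log q)^{2\epsilon}$ by \eqref{eq:par2}.
\end{proof}

\begin{remark}
A curve with a pole can contain many of the points. Take $U(x)=x$, $c=1$, $\xi=0$ and $G=\mathrm{lcm}[1,\dots,n]$, and let $q>G^2$ be a large prime and $H=q^{1/2}$. Then every integer $1\leq t\leq n$ lies in $\mathcal T$, with $w_t=G/t$.
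\end{remark}

\section{From roots to rational functions}\label{sec:lines}

In this section $f$ is monic, and the implicit constants depend on $f$ and $k$. Let $\theta$ be a root of $f$, let $\theta_1,\dots,\theta_d$ be its complex conjugates, and put $\mathcal O=\Z[\theta]$. For $z\in\mathcal O\otimes\R$ we let $z_i$ be the image of $z$ under $\theta\mapsto\theta_i$, and write $|z|=\max_i|z_i|$ and $N(z)=\prod_iz_i$. We set
\[
A:=X^{1/d}.
\]

\subsection{Placing the primes on lines}
Choose an integer $n_0$ such that each $\theta_i+n_0$ has positive real part. Then fix a closed ball $\Omega\subset\mathcal O\otimes\R$ centred at $\theta+n_0$, so small that for each $z\in\Omega$ the numbers $z_i$ are distinct and have positive real part. By compactness, for all $z\in\Omega$,
\begin{equation}\label{eq:Omega}
|z|\ll 1,\qquad|z_i-z_{i'}|\gg 1\ \ (i\neq i'),\qquad N(z)\asymp 1,\qquad\sum_i\frac1{z_i}\gg 1 .
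\end{equation}
Here $N(z)$ and $\sum_i1/z_i$ are real and positive.

Given a prime $p$ and a root $r$ of $f$ mod $p$, let $\mathfrak p$ be the kernel of the homomorphism $\mathcal O\to\Z/p\Z$ that sends $\theta$ to $r$. It is an ideal of index $p$.

\begin{lemma}\label{lem:short}
There is a constant $B=B(f)$ such that if $X<p\leq 2X$, then $\mathfrak p$ contains an element $\alpha$ of the ball $BA\cdot\Omega$. Moreover $N(\alpha)=mp$ for an integer $m$ with $1\leq m\ll 1$.
\end{lemma}

\begin{proof}
By Minkowski's theorem there is a non-zero $\mu\in\mathfrak p$ with $|\mu|\ll A$. The elements $\mu,\mu\theta,\dots,\mu\theta^{d-1}$ of $\mathfrak p$ are linearly independent and have size $O(A)$, so every point of $\mathcal O\otimes\R$ lies within $O(A)$ of $\mathfrak p$. This gives the first assertion when $B$ is large enough. For the second, $N(\alpha)$ is the index of $\alpha\mathcal O$ in $\mathcal O$, which is divisible by $p$, and $N(\alpha)\ll X$.
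\end{proof}

We write
\begin{equation}\label{eq:alpha}
\alpha=t-\beta\quad\text{with } t\in\Z \text{ and } \beta\in\Z\theta+\dots+\Z\theta^{d-1},
\end{equation}
and define $P_\beta(x):=\prod_i(x-\beta_i)\in\Z[x]$. By Lemma \ref{lem:short} and \eqref{eq:Omega},
\begin{equation}\label{eq:beta}
P_\beta(t)=mp,\qquad|t|,|\beta|\ll A,\qquad|\beta_i-\beta_{i'}|\gg A\ \ (i\neq i').
\end{equation}

\subsection{A formula for the root on a line}

\begin{lemma}\label{lem:hermite}
For each $\beta$ as in \eqref{eq:beta} there exist a positive integer $q$ and a polynomial $G(x)\in\Z[x]$ of degree $<dk$, depending only on $\beta$ and $k$, such that
\begin{enumerate}
\item[(i)] no prime factor of $q$ divides all of the coefficients of $G$;
\item[(ii)] $G(\beta)=q\theta$, and $P_\beta(x)^k$ divides $q^df(G(x)/q)$ in $\Z[x]$;
\item[(iii)] $G(x)\ll q$ for $|x|\ll A$;
\item[(iv)] $X^{1/d}\ll q\ll X^{(d-1)k^2}$.
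\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(x)$ be the unique polynomial of degree $<dk$ with
\begin{equation}\label{eq:hermite}
\Theta(x)\equiv\theta_i\pmod{(x-\beta_i)^k}\quad\text{for } 1\leq i\leq d .
\end{equation}
Comparing Taylor coefficients at each $\beta_i$ turns \eqref{eq:hermite} into a linear system for the coefficients of $\Theta$. Its entries are algebraic integers, and its determinant is the confluent Vandermonde determinant
\[
V=\pm\prod_{i<i'}(\beta_i-\beta_{i'})^{k^2}.
\]
The Galois group of $f$ permutes the pairs $(\beta_i,\theta_i)$, so $\Theta\in\Q[x]$ by uniqueness. Also $V^2$ is a rational integer, and $V^2\Theta\in\Z[x]$ by Cramer's rule.

Let $q$ be the least positive integer for which $G:=q\Theta$ lies in $\Z[x]$. Then (i) holds, and $q\leq|V|^2\ll A^{d(d-1)k^2}$, which is the upper bound in (iv). By \eqref{eq:hermite} we have $\Theta(\beta)=\theta$, and $f(\Theta(x))$ is divisible by each $(x-\beta_i)^k$. As $P_\beta$ is monic, this gives (ii).

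The polynomial $\Theta(Ax)$ solves the interpolation problem \eqref{eq:hermite} for the nodes $\beta_i/A$. By \eqref{eq:beta} these nodes are bounded and are $\gg 1$ apart, so Cramer's rule shows that $\Theta(Ax)$ has bounded coefficients. This gives (iii).

Finally, since $d\geq 2$ we can form
\[
q\,\frac{\theta_1-\theta_2}{\beta_1-\beta_2}=\frac{G(\beta_1)-G(\beta_2)}{\beta_1-\beta_2}.
\]
This is a non-zero algebraic integer, and by \eqref{eq:beta} each of its conjugates is $O(q/A)$. Its norm is at least $1$ in absolute value, and so $q\gg A$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $X<p\leq 2X$ and $f(r)\equiv 0\pmod{p^k}$. Define $m$, $t$ and $\beta$ by Lemma \ref{lem:short} and \eqref{eq:alpha}, and $q$ and $G$ by Lemma \ref{lem:hermite}. If $p\nmid q$, then there is an integer $y$ such that
\[
P_\beta(t)^k\,y\equiv m^k\pmod q\qquad\text{and}\qquad\bigg\|\frac{G(t)y}{q}+\frac r{p^k}\bigg\|\ll\frac1X .
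\]
\end{lemma}

\begin{proof}
Since $t\equiv\beta$ and $\theta\equiv r$ mod $\mathfrak p$, we have $G(t)\equiv G(\beta)=q\theta\equiv qr$ mod $\mathfrak p$, and hence $G(t)\equiv qr\pmod p$. Since $p$ divides $P_\beta(t)$, Lemma \ref{lem:hermite}(ii) shows that $G(t)/q$ is a root of $f$ mod $p^k$. As $X$ is large, $p$ does not divide the discriminant of $f$, so each root mod $p$ has a unique lift mod $p^k$. Therefore
\[
G(t)-qr=p^kw
\]
for some integer $w$.

Let $y$ be an inverse of $p^k$ mod $q$. Then $P_\beta(t)^ky=m^kp^ky\equiv m^k$ and $G(t)y\equiv w\pmod q$. Moreover
\[
\frac wq+\frac r{p^k}=\frac{G(t)}{qp^k}\ll\frac1X
\]
by Lemma \ref{lem:hermite}(iii).
\end{proof}

\section{Assembling the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ has leading coefficient $a$, then we replace $f(x)$, $r$ and $\xi$ by $a^{d-1}f(x/a)$, $ar$ and $a\xi$. Distinct pairs remain distinct because $p\nmid a$. So we may assume that $f$ is monic, provided that we count the pairs with
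\begin{equation}\label{eq:near}
\|r/p^k-\xi\|\ll 1/H .
\end{equation}

To each such pair $(p,r)$ we attach a triple $(\beta,m,t)$ as in Section \ref{sec:lines}. The triple determines $p=P_\beta(t)/m$, so it arises from at most $d$ pairs. By \eqref{eq:alpha} and \eqref{eq:beta} there are $O(A^{d-1})$ possibilities for $(\beta,m)$. Fix one of them, and let $q$ and $G$ be given by Lemma \ref{lem:hermite}.

The real numbers $t$ with $t-\beta\in BA\cdot\Omega$ form an interval, on which
\[
P_\beta'(t)=N(t-\beta)\sum_i\frac1{t-\beta_i}\gg A^{d-1}
\]
by \eqref{eq:Omega}. Since $mX<P_\beta(t)\leq m(X+Y)$, the integers $t$ that occur lie in an interval of length $O(YA^{1-d})$. Enlarging this interval if necessary, we may suppose that its length $N$ satisfies
\[
X^{1/(2d)}\leq YA^{1-d}\leq N\ll YA^{1-d}.
\]
By Lemma \ref{lem:hermite}(iv) only $O(1)$ primes $p>X$ divide $q$, and these account for $O(1)$ pairs.

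For the other pairs we use Proposition \ref{prop:box}. Put $H_1=H^{1/(2d)}$. By Lemma \ref{lem:formula} and \eqref{eq:near}, each remaining $t$ belongs to the set $\mathcal T$ defined by the data
\[
U=P_\beta^k,\qquad u=dk,\qquad c=m^k,
\]
with $-\xi$, $H_1$ and $\epsilon/2$ in place of $\xi$, $H$ and $\epsilon$. Hypothesis (a) is clear, and (b) holds by Lemma \ref{lem:hermite}. Hypothesis (c) holds because $m\ll 1$ and $q\gg X^{1/d}$. For (d), we have $H_1\leq X^{1/(2d)}\leq q$, while $\log q\leq dk^2\log X$ and so
\[
\log H_1\geq\frac{(\log X)^{1/2+\epsilon}}{2d}\geq(\log q)^{1/2+\epsilon/2}.
\]
As $N\geq H_1$, the number of these $t$ is therefore
\[
\ll N\exp\bigg(-\frac{\epsilon}{2\cdot10^4d^2k^2}\cdot\frac{(\log H)^2}{4d^2\cdot dk^2\log X}\bigg)\ll YA^{1-d}\,\E_\eta(H,X).
\]

Summing over $(\beta,m)$, the total number of pairs is
\[
\ll Y\E_\eta(H,X)+A^{d-1}.
\]
Finally $A^{d-1}\leq YX^{-1/(2d)}\leq Y\E_\eta(H,X)$, since $H\leq X$ and $\eta\leq 1/(2d)$.
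\end{proof}

\section{Deducing the corollaries}

In this section $\eta>0$ may change from one occurrence to the next. The number of roots of $f$ mod $p^k$ is bounded in terms of $f$ and $k$, so $\#\mathcal R_k(X)\ll X$. We first note that if $H$ satisfies \eqref{eq:range}, then, uniformly in $\xi$,
\begin{equation}\label{eq:all}
\#\{(p,r)\in\mathcal R_k(X):\ \|r/p^k-\xi\|\leq 1/H\}\ll X\,\E_\eta(H,X).
\end{equation}
Indeed, the primes $p\leq X^{1/2}$ contribute $O(X^{1/2})$. We cover the other primes by dyadic intervals $(X',2X']$ with $X^{1/2}\leq X'\leq X$, and apply Theorem \ref{thm:main} to each, with $H^{1/3}$ and $\epsilon/2$ in place of $H$ and $\epsilon$.

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
Let $x_1,x_2,\dots$ be the points $r/p^k$ with $(p,r)\in\mathcal R_k(X)$. The weight $2\max\{0,1-|h-h_0|/(2H)\}$ is at least $1$ for $h_0<h\leq h_0+H$. We insert this weight, expand the square and use the usual bound for the Fej\'er kernel. This shows that the quantity to be estimated is
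\[
\ll\sum_{\nu,\nu'}\min\bigg\{1,\ \frac1{H^2\|x_\nu-x_{\nu'}\|^2}\bigg\}.
\]
For fixed $\nu$, we split the circle into $H$ arcs of length $1/H$, starting from $x_\nu$. By \eqref{eq:all}, the sum over $\nu'$ is $\ll X\E_\eta(H,X)\sum_{n\geq 1}n^{-2}$. There are $O(X)$ values of $\nu$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
By the prime ideal theorem, $\#\mathcal R_1(X)\sim X/\log X$. So the Erd\H os--Tur\'an inequality gives, for any integer $J\geq 1$,
\[
D(g(x)+hx;X)\ll\frac1J+\frac{\log X}{X}\sum_{l\leq J}\frac{|S_l(lh)|}{l},
\]
where
\[
S_l(n):=\sum_{(p,r)\in\mathcal R_1(X)}e\bigg(\frac{lg(r)}p\bigg)e\bigg(\frac{nr}p\bigg).
\]
Write $\E=\E_\eta(H,X)$, with $\eta$ as in Corollary \ref{cor:weyl}. Applying that corollary to $l$ consecutive blocks of length $H$, we obtain
\[
\sum_{h\leq H}|S_l(lh)|^2\leq\sum_{n\leq lH}|S_l(n)|^2\ll lHX^2\E .
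\]
By the Cauchy--Schwarz inequality, the mean discrepancy is therefore
\[
\ll 1/J+(J\E)^{1/2}\log X .
\]
Taking $J=\lceil\E^{-1/3}\rceil$, this is $\ll\E^{1/3}\log X\ll\E^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:digits}]
We may assume that $p>X^{1/2}$. Suppose that $a_i\leq p^{1-\delta}$ for some $i<k$. Then $r=a_0+\dots+a_ip^i$ is a root of $f$ mod $p^{i+1}$, and
\[
0\leq r/p^{i+1}\leq(a_i+1)/p\leq 2p^{-\delta}\leq X^{-\delta/3}.
\]
Now apply \eqref{eq:all} with $i+1$ in place of $k$, with $\xi=0$ and with $H=X^{\delta/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nth}]
It suffices to treat each irreducible factor $f$ of $F$. If $\deg f\leq 1$, then $0<|f(n)|<p_n$ for all large $n$. So suppose that $f$ has degree $d\geq 2$.

Let $Y=X^{1-1/(2d)}$. If $X<p_n\leq X+Y$, then
\[
\frac n{p_n}=\frac{\pi(X)}X+O\bigg(\frac YX\bigg).
\]
If moreover $p_n\mid f(n)$, then $(p_n,n)$ is one of the pairs counted in Theorem \ref{thm:main}, with $k=1$, $\xi=\pi(X)/X$ and $H=X^{1/(3d)}$. The number of such $n$ is therefore $\ll YX^{-\eta}$. The result follows on summing over consecutive intervals of this form up to $p_N\ll N\log N$.
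\end{proof}

\end{document}
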